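\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\silt}{\operatorname{silt}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\soc}{\operatorname{soc}}
\renewcommand{\mod}{\mathsf{mod}\,}
\newcommand{\proj}{\mathsf{proj}\,}
\newcommand{\add}{\mathsf{add}\,}
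\newcommand{\DD}{\mathsf{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Silting complexes over the Auslander algebra of $K{[x]}/(x^n)$]{Classifying silting complexes over the Auslander algebra of $K[x]/(x^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all silting complexes over the Auslander algebra $\Lambda$ of $K[x]/(x^n)$. They correspond bijectively to pairs of a braid on $n$ strands and a weakly increasing sequence of $n$ integers, and we give closed formulas for their mutations and their partial order. In particular $\Lambda$ is silting-discrete. This extends the classification of support $\tau$-tilting modules by Iyama and Zhang, and that of tilting complexes by Sauter. As applications, we classify the bounded t-structures and the full exceptional sequences of the derived category, and identify its stability manifold with the universal cover of the configuration space of $n$ points in $\C$. For preprojective algebras of Dynkin type, we show that there are always finitely many three-term silting complexes, and infinitely many four-term ones in each type which is not silting-discrete.
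\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Silting complexes \cite{KV} enlarge the class of tilting complexes to one in which mutation is always possible \cite{AI}. They control the t-structures with length heart on the derived category \cite{KY}, and the two-term ones correspond to support $\tau$-tilting modules \cite{AIR}. An algebra is called \emph{silting-discrete} \cite{Ai} if it has only finitely many basic $d$-term silting complexes for every $d$. This is much stronger than $\tau$-tilting finiteness, which is the case $d=2$.

In this paper we study the Auslander algebra $\Lambda$ of $K[x]/(x^n)$. It is given by the quiver
\[\xymatrix{
1\ar@<2pt>[r]^{a_1}&2\ar@<2pt>[r]^{a_2}\ar@<2pt>[l]^{b_2}&\cdots\ar@<2pt>[r]^{a_{n-1}}\ar@<2pt>[l]^{b_3}&n\ar@<2pt>[l]^{b_n}
}\]
with relations $a_1b_2=0$ and $a_ib_{i+1}=b_ia_{i-1}$ for $1<i<n$. Br\"ustle, Hille, Ringel and R\"ohrle \cite{BHRR} parametrized its classical tilting modules by the symmetric group $\mathfrak S_n$. Iyama and Zhang \cite[Theorem 1.2]{IZ} proved that the poset of support $\tau$-tilting modules is anti-isomorphic to $\mathfrak S_{n+1}$ with the weak order. Later Geuenich \cite{G} classified the tilting modules of any projective dimension, and Sauter \cite{Sa} parametrized the tilting complexes by $\Z\times B_n$, where $B_n$ is the braid group. The silting complexes for $n=2$ were found by Koenig and Yang \cite[Section 8]{KY}. Our aim is to determine the whole poset $\silt\Lambda$ of basic silting complexes for every $n$.

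Let $\sigma_1,\ldots,\sigma_{n-1}$ be the standard generators of $B_n$. For an interval $J\subseteq[1,n]$ of integers, let $B_J$ and $B_J^+$ be the subgroup and the submonoid generated by the $\sigma_i$ with $i,i+1\in J$. Let $\Delta_J\in B_J^+$ be the half twist on the strands in $J$, where $\Delta_J=1$ if $\#J\le1$. The group $B_n$ acts on the objects of $\DD^{\rm b}(\mod\Lambda)$ by $\sigma_iX=X\otimes^{\mathbf L}_\Lambda I_i$, where $I_i=\Lambda(1-e_i)\Lambda$. We put
\[\Z^n_{\le}:=\{\lambda\in\Z^n\mid\lambda_1\le\cdots\le\lambda_n\}\quad\text{and}\quad
\Delta_\lambda:=\prod_{k\in\Z}\Delta_{\{i\mid\lambda_i=k\}}\ \text{ for }\lambda\in\Z^n_\le.\]
We write $\varepsilon_1,\ldots,\varepsilon_n$ for the standard basis of $\Z^n$, and order $\Z^n$ componentwise.

Let $P_i=e_i\Lambda$ and $P_0=0$. For $0\le j<i\le n$, let $C_{j,i}$ be the complex $P_i\to P_j$ in degrees $0$ and $1$ given by left multiplication with $a_j\cdots a_{i-1}$; thus $C_{0,i}=P_i$. For $g\in B_n$ and $\lambda\in\Z^n_\le$ we define
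\begin{equation}\label{defT}
T(g,\lambda):=g\Big(\bigoplus_{i=1}^nC_{j(i),i}[\lambda_i]\Big),\quad\text{where }\ j(i):=\#\{l\mid\lambda_l<\lambda_i\}.
\end{equation}
Our main result is the following.

\begin{theorem}[Theorems \ref{classification}, \ref{order}]\label{main}
Let $\Lambda$ be the Auslander algebra of $K[x]/(x^n)$.
\begin{enumerate}[\rm(1)]
\item The map $(g,\lambda)\mapsto T(g,\lambda)$ is a bijection $B_n\times\Z^n_\le\cong\silt\Lambda$.
\item $\Lambda$ is silting-discrete, and every bounded t-structure on $\DD^{\rm b}(\mod\Lambda)$ is induced by a unique $T(g,\lambda)$.
\item The $n$ left mutations of $T(g,\lambda)$ are
\begin{enumerate}[\rm(a)]
\item $T(g\sigma_i,\lambda)$, for each $i<n$ with $\lambda_i=\lambda_{i+1}$;
\item $T(g\sigma_q^{-1}\sigma_{q+1}^{-1}\cdots\sigma_{r-1}^{-1},\lambda+\varepsilon_q)$, for each $q$ with $q=n$ or $\lambda_q<\lambda_{q+1}$, where $r=\max\{i\mid\lambda_i\le\lambda_q+1\}$.
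\end{enumerate}
\item $T(g,\lambda)\ge T(h,\rho)$ holds if and only if $\lambda\le\rho$ and
\[(g\Delta_\lambda)^{-1}h\in\prod_{k\in\Z}\Delta_{J_k}^{-1}B_{J_k}^+,\quad\text{where }\ J_k=\{i\mid\lambda_i\le k\le\rho_i\}.\]
Here $k$ increases from left to right in the product.
\end{enumerate}
\end{theorem}

The constant sequences $\lambda$ give Sauter's tilting complexes. Part (4) describes the $d$-term silting complexes for every $d$ by divisors of explicit braids (Corollary \ref{dterm}). For $d=2$ this is the decomposition into $n+1$ copies of $\mathfrak S_n$ in \cite[Theorem 1.2(1)]{IZ}. We do not use the earlier classifications in the proof. Instead we mutate simple-minded collections, which are easier to handle here than the complexes themselves.

Hille and Ploog \cite{HP} classified the spherical modules and the full exceptional sequences of modules over $\Lambda$. Theorem \ref{main} allows us to treat the whole derived category. Let $S_i$ be the top of $P_i$, and let $\Conf_n(\C)$ be the space of $n$-element subsets of $\C$.

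\begin{theorem}[Corollary \ref{exceptional}, Theorem \ref{stab}]\label{main2}
Let $\DD=\DD^{\rm b}(\mod\Lambda)$.
\begin{enumerate}[\rm(1)]
\item If $X\in\DD$ has no negative self-extensions and $\End(X)$ is a division ring, then $X$ is a shift of $gS_1$ or $gS_n$ for some $g\in B_n$.
\item $B_n$ acts freely and transitively on the full exceptional sequences in $\DD$, up to shifts of their terms. Any two of them are related by mutations and shifts.
\item The stability manifold $\Stab\DD$ is the universal cover of $\Conf_n(\C)$, and the above action of $B_n$ is the action by deck transformations.
\end{enumerate}
\end{theorem}

Transitivity of mutation as in (2) fails for general triangulated categories \cite{CHS}. Part (3) is a counterpart of Thomas's theorem \cite{Th} on the Calabi--Yau category generated by a chain of spherical objects. The silting objects over derived preprojective algebras are studied in \cite{AMY,MY}.

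Finally we turn to the preprojective algebra $\Gamma$ of a Dynkin graph, which is $\tau$-tilting finite by \cite{M}. In type $A_n$, the algebras $\Lambda$ and $\Gamma$ have the same poset of two-term silting complexes \cite[Theorem 1.3]{IZ}. Kase \cite{Ka} recently proved that $\Gamma$ is silting-discrete in type $A_3$, and that it is not in the types $A_n$ $(n\ge4)$, $D_{2m+1}$ $(m\ge2)$ and $E_6$. For the latter result \cite[Theorem A.1]{Ka}, he credits an idea communicated by Mizuno and mentions an independent proof by Enomoto. We find the exact number of terms at which finiteness breaks down.

\begin{theorem}[Theorem \ref{preprojective}]\label{main3}
Let $\Gamma$ be a preprojective algebra of Dynkin type.
\begin{enumerate}[\rm(1)]
\item $\Gamma$ has only finitely many basic three-term silting complexes.
\item In the types $A_n$ $(n\ge4)$, $D_{2m+1}$ $(m\ge2)$ and $E_6$, it has infinitely many basic four-term silting complexes.
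\end{enumerate}
\end{theorem}

In particular, for $n\ge4$ the correspondence between $\Lambda$ and $\Gamma$ cannot be extended to four-term complexes.

Section 2 collects the facts on silting complexes and braids that we need. We prove Theorem \ref{main}(1)--(3) in Section 3 and Theorem \ref{main}(4) in Section 4. Sections 5 and 6 contain the proofs of Theorems \ref{main2} and \ref{main3} respectively.

The field $K$ is arbitrary unless stated otherwise, and $D=\Hom_K(-,K)$. Algebras are finite dimensional, modules are finitely generated right modules, and paths are composed from left to right. We put $\Hom^*(X,Y)=\bigoplus_{m\in\Z}\Hom(X,Y[m])[-m]$.

\section{Preliminaries}

In this section $A$ is an algebra and $\DD=\DD^{\rm b}(\mod A)$.

\begin{definition}
(1) A complex $T\in\mathsf K^{\rm b}(\proj A)$ is \emph{silting} if $\Hom(T,T[m])=0$ for all $m>0$ and $T$ generates $\mathsf K^{\rm b}(\proj A)$ as a thick subcategory. The set $\silt A$ of isomorphism classes of basic silting complexes is partially ordered, where $T\ge U$ means that $\Hom(T,U[m])=0$ for all $m>0$. We put
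\[\silt^{d}_TA:=\{U\in\silt A\mid T\ge U\ge T[d-1]\}.\]
The elements of $\silt^dA:=\silt_A^dA$ are called \emph{$d$-term}.

(2) A finite set $\{L_1,\ldots,L_n\}$ of objects of $\DD$ is a \emph{simple-minded collection} if it generates $\DD$ as a thick subcategory, each $\End(L_i)$ is a division ring, $\Hom(L_i,L_j)=0$ for $i\ne j$, and $\Hom(L_i,L_j[m])=0$ for all $i,j$ and $m<0$.
\end{definition}

For $T\in\silt A$, let $\DD_T^{\le a}$ (resp.\ $\DD_T^{\ge a}$) consist of the $X\in\DD$ with $\Hom(T,X[m])=0$ for all $m>a$ (resp.\ $m<a$). We put $\DD_T^{[a,b]}=\DD_T^{\ge a}\cap\DD_T^{\le b}$ and $\HH_T=\DD_T^{[0,0]}$. By a left mutation we always mean an irreducible one in the sense of \cite{AI}.

\begin{theorem}[{\cite[Lemma 5.3, Theorems 6.1, 7.12, 7.13]{KY}}]\label{KY}\
\begin{enumerate}[\rm(1)]
\item $(\DD_T^{\le0},\DD_T^{\ge0})$ is a bounded t-structure, and its heart $\HH_T$ is a length category. Let $\LL(T)$ be the set of simple objects of $\HH_T$. Then $T\mapsto\LL(T)$ is a bijection from $\silt A$ to the set of simple-minded collections, up to isomorphism.
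\item The indecomposable summands $T_i$ of $T$ and the members $L_i$ of $\LL(T)$ can be numbered so that $\Hom(T_i,L_j)=0$ for $i\ne j$ and $\Hom(T_i,L_i)\cong\End(L_i)$.
\item $T\ge U$ holds if and only if $\DD_T^{\le0}\supseteq\DD_U^{\le0}$.
\item Let $T'$ be the left mutation of $T$ at $T_i$. Then $\LL(T')$ consists of $L_i[1]$ and, for $j\ne i$, the cone of the minimal left approximation of $L_j[-1]$ by the extension closure of $L_i$.
\end{enumerate}
\end{theorem}

In (4) we also say that $T'$ is the left mutation at $L_i$. If $\Hom(L_i,L_i[1])=0$, then the new member for $j\ne i$ is the cone of the universal map
\begin{equation}\label{universal}
L_j[-1]\longrightarrow D\Hom(L_j,L_i[1])\otimes_KL_i,
\end{equation}
provided that $\End(L_i)=K$.

\begin{proposition}[{\cite[Theorem 2.35, Proposition 2.36]{AI}}]\label{AI}
The arrows of the Hasse quiver of $\silt A$ are the left mutations. If $T>U$, then $T'\ge U$ holds for some left mutation $T'$ of $T$.
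\end{proposition}

By Theorem \ref{KY}(3), we have
\begin{equation}\label{window}
U\in\silt_T^{d+1}A\iff\HH_U\subseteq\DD_T^{[-d,0]}\iff\LL(U)\subseteq\DD_T^{[-d,0]}.
\end{equation}
For $U\in\silt^2_TA$, the heart $\HH_U$ is the tilt of $\HH_T$ at the torsion pair $(\HH_T\cap\HH_U,\HH_T\cap\HH_U[-1])$. In particular each member of $\LL(U)$ lies in $\HH_T$ or in $\HH_T[1]$.

The next lemma rests on the fact that two-term silting complexes are determined by their classes \cite[Theorem 5.5]{AIR}. Geuenich \cite{G} used dimension vectors of tilting modules in a similar way.

\begin{lemma}\label{finite}
Let $\mathcal R$ be the set of $U\in\silt_T^2A$ obtained from $T$ by iterated left mutation. If the members of the collections $\LL(U)$ with $U\in\mathcal R$ have only finitely many classes in $K_0(\DD)$, then $\silt_T^2A$ is finite and equal to $\mathcal R$.
\end{lemma}

\begin{proof}
For $U\in\silt_T^2A$, the classes of the members of $\LL(U)$ form a basis of $K_0(\DD)$. Let $\theta$ be the linear form with value $1$ on each of them. It is positive on the nonzero objects of $\HH_T\cap\HH_U$ and negative on those of $\HH_T\cap\HH_U[-1]$. So $\HH_T\cap\HH_U$ consists of the objects of $\HH_T$ all of whose nonzero quotients have positive $\theta$. Hence $\theta$ determines $U$, and $\mathcal R$ is finite. For $V\in\silt_T^2A$, take a minimal $U\in\mathcal R$ with $U\ge V$. Then $U=V$ by Proposition \ref{AI}.
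\end{proof}

The following is a version of arguments of Aihara--Mizuno \cite[Section 2]{AM} and Hara--Wemyss \cite[Section 6]{HW}. We include a proof, since we assume finiteness for a single $T$ only.

\begin{lemma}\label{shrink}
Assume that $\silt_T^2A$ is finite.
\begin{enumerate}[\rm(1)]
\item Let $m\ge1$, and let $\XX\subseteq\DD_T^{[-m,0]}$ be a class of objects with $\Hom(\XX[m],\XX)=0$. Then $\XX\subseteq\DD_U^{[-m+1,0]}$ for some $U\in\silt_T^2A$.
\item Let $X\in\HH_T$ be such that $\End(X)$ is a division ring. Then $X\in\LL(U)$ for some $U\in\silt_T^2A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), put $m=0$ and $\XX=\{X\}$. In both cases, take $U\in\silt_T^2A$ minimal with $\XX\subseteq\DD_U^{\le0}$. Since $U\le T$, we have $\XX\subseteq\DD_U^{[-m,0]}$. Suppose that some $X\in\XX$ has nonzero cohomology in degree $-m$ with respect to $U$. Then there is a nonzero map $f:L[m]\to X$ with $L\in\LL(U)$. As $X\in\DD_T^{\ge-m}$, the object $L$ is not in $\HH_T[1]$, so it is in $\HH_T$. By \eqref{window} and Theorem \ref{KY}(4), the left mutation $U'$ of $U$ at $L$ belongs to $\silt_T^2A$.

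If $\Hom(\XX,L)=0$, then $\Hom(\XX,L'[l])=0$ for all $L'\in\LL(U')$ and $l<0$. This means $\XX\subseteq\DD_{U'}^{\le0}$, contrary to minimality. So there is a nonzero map $f':X'\to L$ with $X'\in\XX$. On cohomology in degree $-m$, the composite $f\circ f'[m]:X'[m]\to X$ is an epimorphism onto $L$ followed by a monomorphism. Hence it is nonzero. In case (1) this is a contradiction. In case (2) the composite is invertible, and so $X\cong L$.
\end{proof}

We end with some standard identities in $B_n$; see \cite[Chapter 6]{KT}. For disjoint intervals $J$ and $J'$, the groups $B_J$ and $B_{J'}$ commute. We have $\Delta_JB_J^+=B_J^+\Delta_J$. For $q\le r$, put $\delta_{q,r}:=\sigma_{r-1}\cdots\sigma_{q+1}\sigma_q$, with $\delta_{q,q}=1$. Then
\begin{equation}\label{braid}
\delta_{q,r}=\Delta_{[q,r]}\Delta_{[q+1,r]}^{-1}\quad\text{and}\quad\delta_{q,r}\sigma_{j+1}=\sigma_j\delta_{q,r}\ \text{ for }q\le j\le r-2.
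\end{equation}

\section{Silting complexes over the Auslander algebra of $K[x]/(x^n)$}

In Sections 3--5, $\Lambda$ is the Auslander algebra of $K[x]/(x^n)$ and $\DD=\DD^{\rm b}(\mod\Lambda)$. Left multiplication with $b_i$ embeds $P_{i-1}$ into $P_i$, and we denote the cokernel by $E_i$; in particular $E_1=P_1$. The module $E_i$ is uniserial with composition factors $S_i,S_{i+1},\ldots,S_n$ from top to socle, and the arrows $b_j$ act on it by zero. Thus $E_n=S_n$, and there are nonsplit exact sequences
\begin{equation}\label{ses}
0\to E_{i+1}\to E_i\to S_i\to0\qquad(1\le i<n).
\end{equation}

\begin{proposition}\label{homs}
\begin{enumerate}[\rm(1)]
\item $\Hom^*(E_j,E_i)$ is $K\oplus K[-1]$ if $j>i$, is $K$ if $j=i$, and is $0$ if $j<i$.
\item $\Hom^*(E_j,S_i)$ is $K$ if $j=i$, is $K[-1]$ if $j=i+1$, and is $0$ otherwise.
\item For $i<n$ and $X\in\DD$, we have a functorial isomorphism $\Hom(S_i,X)\cong D\Hom(X,S_i[2])$.
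\item For $i,j<n$, $\Hom^*(S_i,S_j)$ is $K\oplus K[-2]$ if $i=j$, is $K[-1]$ if $|i-j|=1$, and is $0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2), use the resolution $0\to P_{j-1}\to P_j\to E_j\to0$. For $i<n$, the module $S_i$ has the minimal projective resolution $0\to P_i\to P_{i-1}\oplus P_{i+1}\to P_i\to S_i\to0$, and $\mathbf R\!\Hom_\Lambda(S_i,\Lambda)\cong (DS_i)[-2]$ \cite[Lemma 2.4, Proposition 3.1]{IZ}. The resolution gives (4). The isomorphism shows that the Serre functor of $\DD$ sends $S_i$ to $S_i[2]$, which is (3).
\end{proof}

So $S_1,\ldots,S_{n-1}$ form an $A_{n-1}$-chain of $2$-spherical objects. The functor $\sigma_i=-\otimes^{\mathbf L}_\Lambda I_i$ is the inverse of the spherical twist along $S_i$, as one sees from the bimodule sequence $0\to I_i\to\Lambda\to S_i\to0$. Thus there are triangles
\begin{equation}\label{twist}
\sigma_iX\to X\to D\Hom^*(X,S_i)\otimes_KS_i\to,\qquad
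\Hom^*(S_i,X)\otimes_KS_i\to X\to\sigma_i^{-1}X\to
\end{equation}
given by coevaluation and evaluation. We use the following theorem of Seidel and Thomas, applied to this chain.

\begin{theorem}[{\cite[Proposition 2.10, Theorems 2.17, 2.18]{ST}}]\label{ST}
The functors $\sigma_i$ are autoequivalences of $\DD$ satisfying the braid relations up to isomorphism. If $g\in B_n$ satisfies $gS_i\cong S_i$ for all $i<n$, then $g=1$.
\end{theorem}

\begin{lemma}\label{action}
Let $1\le i<n$.
\begin{enumerate}[\rm(1)]
\item $\sigma_iS_i\cong S_i[1]$ and $\sigma_i^{-1}E_{i+1}\cong E_i$.
\item $\sigma_i$ fixes $P_n$, the $E_j$ with $j\ne i,i+1$, and the $S_j$ with $j<n$ and $|i-j|\ge2$.
\item On $K_0(\DD)$, $\sigma_i$ interchanges $[E_i]$ and $[E_{i+1}]$, and fixes the other $[E_j]$.
\item Let $q<r$ and $\gamma=\delta_{q,r}^{-1}=\sigma_q^{-1}\cdots\sigma_{r-1}^{-1}$. Then
\[\gamma E_r\cong E_q,\qquad\gamma S_{r-1}\cong(E_q/E_r)[-1],\qquad\gamma S_j\cong S_{j+1}\ \text{ for }q\le j\le r-2.\]
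\item If $g\in B_n$ satisfies $gE_j\cong E_j$ for all $j$, then $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)--(3) follow from Proposition \ref{homs}, \eqref{ses} and \eqref{twist}.

(4) The first isomorphism follows from (1). The braid $\gamma'=\sigma_q^{-1}\cdots\sigma_{r-2}^{-1}$ fixes $E_r$ and sends $E_{r-1}$ to $E_q$. By \eqref{ses}, $\gamma'S_{r-1}$ is the cone of a nonzero map $E_r\to E_q$, which is $E_q/E_r$. Since $\gamma S_{r-1}\cong\gamma'S_{r-1}[-1]$, we get the second one. For the third, note that $\sigma_{j+1}^{-1}S_j$ and $\sigma_jS_{j+1}$ are both the nonsplit extension with socle $S_j$ and top $S_{j+1}$. Hence $\sigma_j^{-1}\sigma_{j+1}^{-1}S_j\cong S_{j+1}$. The factors of $\gamma$ to the right of these two fix $S_j$, and those to the left fix $S_{j+1}$.

(5) For $j<n$, $S_j$ is the cone of any nonzero map $E_{j+1}\to E_j$. So $g$ fixes $S_j$, and Theorem \ref{ST} applies.
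\end{proof}

Let $\lambda\in\Z^n_\le$. We call the interval $\{i\mid\lambda_i=k\}$ the \emph{block of level $k$}. An index is \emph{terminal} if it is the last one in its block, and \emph{inner} otherwise. We define $\LL_\lambda=\{L_1,\ldots,L_n\}$ by
\[L_i=\begin{cases}S_i[\lambda_i]&\text{if $i$ is inner,}\\E_i[\lambda_i]&\text{if $i$ is terminal.}\end{cases}\]

\begin{proposition}\label{smc}
Let $\lambda\in\Z^n_\le$.
\begin{enumerate}[\rm(1)]
\item For $i\ne j$, the space $\Hom^*(L_j,L_i)$ is nonzero exactly in the following cases.
\begin{enumerate}[\rm(i)]
\item $i$ and $j$ lie in one block and $|i-j|=1$. Then it is $K[-1]$.
\item $i$ and $j$ are terminal and $j>i$. Then it is $K[-l]\oplus K[-l-1]$, where $l=\lambda_j-\lambda_i\ge1$.
\end{enumerate}
\item $\LL_\lambda$ is a simple-minded collection.
\item For each $g\in B_n$, $T(g,\lambda)$ is a basic silting complex and $\LL(T(g,\lambda))=g\LL_\lambda$.
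\end{enumerate}
\end{proposition}

\begin{proof}
(1) Two inner indices which differ by one lie in the same block. If $i$ is inner and $j$ is terminal, then a graded Hom space between $S_i$ and $E_j$ is nonzero only for $j=i+1$, and then both are $K[-1]$. Now the assertion follows from Proposition \ref{homs}.

(2) By \eqref{ses} and descending induction, the thick subcategory generated by $\LL_\lambda$ contains all $E_i$, hence all $S_i$. The other conditions follow from (1) and Proposition \ref{homs}.

(3) We may assume $g=1$. For a module $X$, the space $\Hom^*(C_{j,i},X)$ is the cohomology of the complex $Xe_j\to Xe_i$ in degrees $-1$ and $0$, where $e_0=0$. So $\Hom^*(C_{j,i},E_l)$ is $K$ for $j<l\le i$ and $0$ otherwise. Also $\Hom^*(C_{j,i},S_l)$ is $K$ for $l=i$, and is $0$ for $l\ne i,j$. The number $j(i)$ in \eqref{defT} is zero or terminal, and $j(i)+1$ is the first index in the block of $i$. Therefore $Y_i:=C_{j(i),i}[\lambda_i]$ satisfies
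\[\Hom^*(Y_i,L_i)=K\quad\text{and}\quad\Hom^*(Y_i,L_l)=0\ \text{ for }l\ne i.\]
Take $T\in\silt\Lambda$ with $\LL(T)=\LL_\lambda$. These equalities give $Y_i\in\DD_T^{\le0}$ and $\Hom(Y_i,\DD_T^{\le-1})=0$. The cone of a right $(\add T)$-approximation of $Y_i$ lies in $\DD_T^{\le-1}$, so the approximation splits and $Y_i\in\add T$. By Theorem \ref{KY}(2), $Y_i$ is the summand of $T$ corresponding to $L_i$. Thus $T\cong T(1,\lambda)$.
\end{proof}

The key observation is that these complexes are closed under left mutation.

\begin{proposition}\label{mutation}
Let $g\in B_n$ and $\lambda\in\Z^n_\le$.
\begin{enumerate}[\rm(a)]
\item If $i$ is inner, then the left mutation of $T(g,\lambda)$ at $gL_i$ is $T(g\sigma_i,\lambda)$.
\item If $q$ is terminal, then the left mutation of $T(g,\lambda)$ at $gL_q$ is $T(g\delta_{q,r}^{-1},\lambda+\varepsilon_q)$, where $r=\max\{i\mid\lambda_i\le\lambda_q+1\}$.
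\end{enumerate}
\end{proposition}

\begin{proof}
Autoequivalences commute with mutation, so let $g=1$. Each $L_i$ satisfies $\End(L_i)=K$ and $\Hom(L_i,L_i[1])=0$. Hence we can use \eqref{universal}.

(a) For $j\ne i$, the space $\Hom^*(L_j,L_i)$ is concentrated in degree one by Proposition \ref{smc}(1). So the cone of \eqref{universal} is $\sigma_iL_j$ by \eqref{twist}. Moreover $L_i[1]\cong\sigma_iL_i$. Thus the new collection is $\sigma_i\LL_\lambda$.

(b) Put $k=\lambda_q$, so that $L_q=E_q[k]$. By Proposition \ref{smc}(1), $\Hom(L_j,L_q[1])$ is nonzero only if $j=q-1$ and $\lambda_{q-1}=k$, or if $j=r>q$. In both cases it is one-dimensional. So the mutation changes the following members and no others:
\[\begin{array}{lll}
L_{q-1}=S_{q-1}[k]&\text{becomes }E_{q-1}[k]&\text{if }\lambda_{q-1}=k,\\
L_q=E_q[k]&\text{becomes }E_q[k+1],&\\
L_r=E_r[k+1]&\text{becomes }(E_q/E_r)[k]&\text{if }r>q.
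\end{array}\]
Write $\LL_{\lambda+\varepsilon_q}=\{L'_1,\ldots,L'_n\}$. The block of level $k+1$ of $\lambda+\varepsilon_q$ is $[q,r]$. For $j\notin[q,r]$, the $j$-th member of the mutated collection is $L'_j$. If $r=q$, this also holds for $j=q$, and we are done.

Let $r>q$ and $\gamma=\delta_{q,r}^{-1}$. By Lemma \ref{action}(2), $\gamma$ fixes $L'_j$ for $j\notin[q,r]$; note that $q-1$ is terminal for $\lambda+\varepsilon_q$ if $q>1$. By Lemma \ref{action}(4), $\gamma$ sends $L'_q,\ldots,L'_r$ to
\[S_{q+1}[k+1],\ \ldots,\ S_{r-1}[k+1],\ (E_q/E_r)[k],\ E_q[k+1].\]
These are the remaining members of the mutated collection. So it equals $\gamma\LL_{\lambda+\varepsilon_q}$.
\end{proof}

\begin{lemma}\label{injective}
If $T(g,\lambda)\cong T(h,\rho)$, then $g=h$ and $\lambda=\rho$.
\end{lemma}

\begin{proof}
We may assume $h=1$, so that $g\LL_\lambda=\LL_\rho$. The space $\Hom^*(P_n,L_i)$ is $K[\lambda_i]$ for terminal $i$, and $0$ for inner $i$. Since $gP_n\cong P_n$, the braid $g$ maps terminal members to terminal members of the same level. Join two distinct members by an edge if they are not both terminal and some graded Hom space between them is nonzero. By Proposition \ref{smc}(1), the connected components of this graph are the blocks. Each of them is a path with its terminal member at one end. As $g$ preserves the graph, we get $\lambda=\rho$ and $gL_i\cong L_i$ for all $i$.

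So $g$ fixes $E_i$ for terminal $i$ and $S_i$ for inner $i$. Since $\Ext^1_\Lambda(S_i,E_{i+1})$ is one-dimensional, \eqref{ses} and descending induction show that $g$ fixes every $E_i$. Thus $g=1$ by Lemma \ref{action}(5).
\end{proof}

We can now prove the classification.

\begin{theorem}\label{classification}
\begin{enumerate}[\rm(1)]
\item The map $(g,\lambda)\mapsto T(g,\lambda)$ is a bijection $B_n\times\Z^n_\le\cong\silt\Lambda$.
\item $\Lambda$ is silting-discrete, and every bounded t-structure on $\DD$ is induced by a unique $T(g,\lambda)$.
\item The Hasse quiver of $\silt\Lambda$ has the arrows given in Proposition \ref{mutation}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of all $T(g,\lambda)$. It contains $\Lambda=T(1,0)$. It is closed under shifts, and under left mutation by Proposition \ref{mutation}. By Lemma \ref{action}(3), each member of $g\LL_\lambda$ has a class of the form $\pm[E_i]$ or $[E_i]-[E_j]$. So by Lemma \ref{finite}, for every $T\in\Omega$ the set $\silt_T^2\Lambda$ is finite and contained in $\Omega$.

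Let $\HH$ be the heart of a bounded t-structure, and assume $\HH\subseteq\DD_\Lambda^{[-d,0]}$. Applying Lemma \ref{shrink}(1) $d$ times to $\XX=\HH$, we get a sequence
\begin{equation}\label{chain}
T^0=\Lambda,\quad T^{l+1}\in\silt^2_{T^l}\Lambda\quad(0\le l<d)
\end{equation}
in $\Omega$ with $\HH\subseteq\HH_{T^d}$. Nested hearts of bounded t-structures are equal, so $\HH=\HH_{T^d}$. There are only finitely many sequences \eqref{chain}. By \eqref{window}, $\silt^{d+1}\Lambda$ is finite, and so $\Lambda$ is silting-discrete.

For an arbitrary bounded t-structure, the finitely many simple $\Lambda$-modules have cohomology in a bounded range of degrees. Hence a shift of its heart lies in $\DD_\Lambda^{[-d,0]}$ for some $d$, and the heart is $\HH_T$ for some $T\in\Omega$. In particular $\silt\Lambda=\Omega$. With Lemma \ref{injective}, this proves (1) and (2). Part (3) follows from Proposition \ref{AI}.
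\end{proof}

\begin{remark}
By \cite[Theorem 2.15]{AM}, every presilting complex over a silting-discrete algebra is a summand of a silting complex. So the indecomposable presilting complexes over $\Lambda$ are exactly the shifts of the $gC_{j,i}$. Moreover, silting-discreteness passes to idempotent subalgebras \cite{AH}. Thus, for algebraically closed $K$, the endomorphism algebra of every nonzero $K[x]/(x^n)$-module is silting-discrete.
\end{remark}

\section{The partial order on silting complexes}

In this section we pass from the Hasse quiver to a closed formula for the order.

\begin{theorem}\label{order}
Let $g,h\in B_n$ and $\lambda,\rho\in\Z^n_\le$, and put $J_k=\{i\mid\lambda_i\le k\le\rho_i\}$. Then $T(g,\lambda)\ge T(h,\rho)$ holds if and only if
\begin{equation}\label{condition}
\lambda\le\rho\quad\text{and}\quad(g\Delta_\lambda)^{-1}h\in\prod_{k\in\Z}\Delta_{J_k}^{-1}B_{J_k}^+,
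\end{equation}
where $k$ increases from left to right.
\end{theorem}

\begin{proof}
Each $J_k$ is an interval, and almost all of them are empty. Since $\Lambda$ is silting-discrete, Proposition \ref{AI} shows that $T\ge U$ holds if and only if $U$ is obtained from $T$ by iterated left mutation.

We first prove the ``only if'' part. Condition \eqref{condition} holds for $(h,\rho)=(g,\lambda)$. So it is enough to show that it persists when $T(h,\rho)$ is replaced by a left mutation.

(a) Let $\rho_i=\rho_{i+1}=k$, and replace $h$ by $h\sigma_i$. We have $i,i+1\in J_k$, while $J_l\subseteq[i+2,n]$ for $l>k$. So $\sigma_i$ commutes with the factors with $l>k$, and is absorbed by $B_{J_k}^+$.

(b) Let $q$ be terminal for $\rho$, and put
\[k=\rho_q,\qquad r=\max\{i\mid\rho_i\le k+1\},\qquad s=\max\{i\mid\lambda_i\le k+1\}\ge r.\]
Replace $(h,\rho)$ by $(h\delta_{q,r}^{-1},\rho+\varepsilon_q)$. Then $J_{k+1}=[q+1,s]$ becomes $[q,s]$, and the other $J_l$ do not change. For $l>k+1$ we have $J_l\subseteq[r+1,n]$, so $\delta_{q,r}$ commutes with these factors. Let $\beta\in B^+_{[q+1,s]}$. By \eqref{braid}, $\delta_{q,s}\beta=\beta'\delta_{q,s}$ for some $\beta'\in B^+_{[q,s]}$, and
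\[\Delta_{[q+1,s]}^{-1}\beta\delta_{q,r}^{-1}=\Delta_{[q,s]}^{-1}\delta_{q,s}\beta\delta_{q,r}^{-1}=\Delta_{[q,s]}^{-1}\beta'\delta_{r,s}\in\Delta_{[q,s]}^{-1}B^+_{[q,s]}.\]
Thus \eqref{condition} persists.

Now we prove the ``if'' part. Let $N_k$ be the block of level $k$ of $\lambda$. It is disjoint from $J_l$ for $l<k$. So \eqref{condition} gives $\beta_k\in B_{J_k}^+$ with
\[h=g\prod_{k\in\Z}\Delta_{N_k}\Delta_{J_k}^{-1}\beta_k.\]
Let $g_k$ be the product of $g$ and the factors with index at most $k$. Define $\lambda^k\in\Z^n_\le$ by $\lambda^k_i=\min(\max(\lambda_i,k),\rho_i)$. The pair $(g_k,\lambda^k)$ equals $(g,\lambda)$ for $k\ll0$ and $(h,\rho)$ for $k\gg0$. Hence it suffices to show $T(g_{k-1},\lambda^{k-1})\ge T(g_k,\lambda^k)$.

The blocks of $\lambda^{k-1}$ of levels $k-1$ and $k$ are $J_{k-1}$ and $N_k$. The sequence $\lambda^k$ arises from $\lambda^{k-1}$ by adding $1$ at the indices in $J_{k-1}\cap J_k$. If this intersection is empty, then $J_k=N_k$. Otherwise it is a final segment $[p,q]$ of $J_{k-1}$, and $N_k=[q+1,r]$ and $J_k=[p,r]$ for some $r\ge q$. In this case we apply mutations of type (b) at $q,q-1,\ldots,p$. By \eqref{braid}, they multiply the braid on the right by
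\[\delta_{q,r}^{-1}\delta_{q-1,r}^{-1}\cdots\delta_{p,r}^{-1}=\Delta_{[q+1,r]}\Delta_{[p,r]}^{-1}=\Delta_{N_k}\Delta_{J_k}^{-1}.\]
In both cases we arrive at $T(g_k\beta_k^{-1},\lambda^k)$. As $J_k$ is the block of level $k$ of $\lambda^k$, mutations of type (a) lead from there to $T(g_k,\lambda^k)$.
\end{proof}

Write $B_n^+=B^+_{[1,n]}$ and $\Delta=\Delta_{[1,n]}$. A \emph{right divisor} of a braid $z$ is an element $u\in B_n^+$ with $zu^{-1}\in B_n^+$. Fix $d\ge0$. For $\lambda\in\Z^n_\le$ with entries in $[0,d]$, put $\Delta_{\ge k}=\Delta_{\{i\mid\lambda_i\ge k\}}$ and $\Delta_{\le k}=\Delta_{\{i\mid\lambda_i\le k\}}$, and define
\[x_\lambda=\Delta_{\ge d}\cdots\Delta_{\ge2}\Delta_{\ge1},\qquad z_\lambda=\Delta_{\le d}\cdots\Delta_{\le1}\Delta_{\le0}\,\Delta_\lambda^{-1}x_\lambda.\]

\begin{corollary}\label{dterm}
The basic $(d+1)$-term silting complexes over $\Lambda$ are, without repetition, the $T(ux_\lambda^{-1},\lambda)$, where $\lambda\in\Z^n_\le$ has entries in $[0,d]$ and $u$ is a right divisor of $z_\lambda$.
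\end{corollary}

\begin{proof}
We apply Theorem \ref{order} to the inequalities $\Lambda\ge T(g,\lambda)\ge\Lambda[d]$. They force the entries of $\lambda$ to lie in $[0,d]$. For the first inequality the intervals $J_0\supseteq J_1\supseteq\cdots$ decrease, and for the second one $J_0\subseteq\cdots\subseteq J_d$ increase. Using $\Delta_JB_J^+=B_J^+\Delta_J$, we can rewrite the two conditions as
\[g\in B_n^+\Delta_{\ge1}^{-1}\cdots\Delta_{\ge d}^{-1}\quad\text{and}\quad(g\Delta_\lambda)^{-1}\in\Delta_{\le0}^{-1}\cdots\Delta_{\le d}^{-1}B_n^+.\]
With $u=gx_\lambda$, they say that $u\in B_n^+$ and $z_\lambda u^{-1}\in B_n^+$.
\end{proof}

\begin{example}
(1) For $d=1$ there are $n+1$ sequences $\lambda$, and $z_\lambda=\Delta$ for each of them. The right divisors of $\Delta$ are the positive lifts of the elements of $\mathfrak S_n$. So we recover the $(n+1)!$ support $\tau$-tilting modules of \cite{IZ}. For $d=2$ and $\lambda=0$ we have $z_\lambda=\Delta^2$, and we get the tilting modules of \cite{G}.

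(2) Let $n=2$ and $\sigma=\sigma_1$. The Hasse quiver of $\silt^2\Lambda$ is the following, where we abbreviate $T(g,\lambda)$ to $(g;\lambda_1\lambda_2)$.
\[\xymatrix@R=4pt{
&(\sigma;00)\ar[r]&(\sigma;01)\ar[dr]&\\
(1;00)\ar[ur]\ar[dr]&&&(1;11)\\
&(1;01)\ar[r]&(\sigma^{-1};11)\ar[ur]&
}\]
For general $d$, we have $z_\lambda=\sigma^d$ if $\lambda_1=\lambda_2$, and $z_\lambda=\sigma^{d+1-\lambda_2+\lambda_1}$ otherwise. Hence $\#\silt^{d+1}\Lambda=(d+1)^2+d(d+1)(d+2)/3$.
\end{example}

\section{Exceptional sequences and stability conditions}

An object $X\in\DD$ is \emph{exceptional} if $\Hom^*(X,X)=K$. A sequence $(X_1,\ldots,X_n)$ of exceptional objects is a \emph{full exceptional sequence} if it generates $\DD$ and $\Hom^*(X_j,X_i)=0$ for $j>i$. By Proposition \ref{homs}(1), $(E_n,\ldots,E_1)$ is an example.

\begin{corollary}\label{exceptional}
\begin{enumerate}[\rm(1)]
\item Let $X\in\DD$ be such that $\End(X)$ is a division ring and $\Hom(X,X[m])=0$ for all $m<0$. Then $X$ is a shift of $gS_1$ or $gS_n$ for some $g\in B_n$.
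\item Every full exceptional sequence is of the form $(gE_n[k_n],\ldots,gE_1[k_1])$ for unique $g\in B_n$ and $k_1,\ldots,k_n\in\Z$.
\item Any two full exceptional sequences are related by mutations and shifts of their terms.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem \ref{classification} and repeated use of Lemma \ref{shrink}, $X$ is a member of some $g\LL_\lambda$. By Lemma \ref{action}(4), each $E_i$ lies in the $B_n$-orbit of $E_n=S_n$, and each $S_i$ with $i<n$ lies in that of $S_1$.

(2) Let $(X_1,\ldots,X_n)$ be a full exceptional sequence. For $l_1\gg\cdots\gg l_n$, the objects $X_i[l_i]$ form a simple-minded collection, which is some $g\LL_\lambda$. Inner members are not exceptional, so every index is terminal. Thus the $X_i$ are shifts of the $gE_j$, and their order is forced by Proposition \ref{homs}(1). For uniqueness, suppose $gE_i\cong E_i[k_i]$ for all $i$. Applying $\Hom^*(P_n,-)$ gives $k_i=0$, and then $g=1$ by Lemma \ref{action}(5).

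(3) The functor $\sigma_i^{-1}$ sends the pair $(E_{i+1},E_i)$ to $(E_i,\sigma_i^{-1}E_i)$ and fixes the other $E_j$. It preserves the thick subcategory generated by $E_{i+1}$ and $E_i$, which contains $S_i$. So up to shift it acts on $(E_n,\ldots,E_1)$ as the right mutation of this pair; compare \cite{HP}. Autoequivalences commute with mutations. Hence, by induction on the length of $g$, the sequence $(gE_n,\ldots,gE_1)$ arises from $(E_n,\ldots,E_1)$ by mutations and shifts. Now apply (2).
\end{proof}

Next we consider the manifold $\Stab\DD$ of locally finite stability conditions $\xi=(Z,\PP)$ on $\DD$ \cite{Br1}. Put
\[\mathbb H=\{te^{\pi\sqrt{-1}\phi}\mid t>0,\ 0<\phi\le1\}.\]
By Theorem \ref{classification}, the heart $\PP((0,1])$ of $\xi$ is $\HH_T$ for a unique $T=T(g,\lambda)$. As this is a length category with $n$ simple objects, the stability conditions with this heart correspond bijectively to the tuples $(Z(gL_i))_i\in\mathbb H^n$ \cite[Lemma 5.2]{Br2}. They have the support property, so $\xi\mapsto Z$ is a local homeomorphism $\Stab\DD\to\Hom(K_0(\DD),\C)$ by \cite[Theorem 1.2]{Br1}.

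By Lemma \ref{action}(3), $B_n$ permutes the basis $[E_1],\ldots,[E_n]$ of $K_0(\DD)$. For $T=T(g,\lambda)$, we define $\kappa(T)\in\Z^n$ by
\[\kappa_j(T)=\lambda_i\quad\text{if }\ [gE_i]=[E_j].\]

\begin{lemma}\label{kappa}
\begin{enumerate}[\rm(1)]
\item $(-1)^{\kappa_j(T)}[E_j]$ is the class of a nonzero object of $\HH_T$.
\item $\kappa_j(T[1])=\kappa_j(T)+1$, and $T\ge U$ implies $\kappa(T)\le\kappa(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{ses}, the object $gE_i[\lambda_i]$ lies in $\HH_T$.

(2) The first claim is clear. Multiplying $g$ on the right by an element of $B_J$, where $J$ is a block of $\lambda$, does not change $\kappa(T(g,\lambda))$. So a mutation of type (a) preserves $\kappa$. A mutation of type (b) changes it to $\kappa(T(g,\lambda+\varepsilon_q))\ge\kappa(T(g,\lambda))$, since $[q,r]$ is a block of $\lambda+\varepsilon_q$.
\end{proof}

Let $\Log$ be the logarithm with imaginary part in $(-\pi,\pi]$. For $\xi\in\Stab\DD$ with heart $\HH_T$, we put
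\[w_j(\xi)=\Log\big((-1)^{\kappa_j(T)}Z(E_j)\big)-\pi\sqrt{-1}\,\kappa_j(T),\qquad\Phi(\xi)=\{w_1(\xi),\ldots,w_n(\xi)\}.\]

\begin{theorem}\label{stab}
The map $\Phi:\Stab\DD\to\Conf_n(\C)$ is a universal covering, and $B_n$ acts on $\Stab\DD$ as its group of deck transformations.
\end{theorem}

\begin{proof}
We first describe the fibres. Let $\xi$ have heart $\HH_{T(g,\lambda)}$, and put $z_i=Z(gE_i[\lambda_i])$. Then $\Phi(\xi)=\{\Log z_i-\pi\sqrt{-1}\lambda_i\}_i$. The number $Z(gL_i)$ is $z_i$ for terminal $i$, and $z_i-z_{i+1}$ for inner $i$. The rule $z\succ z'\Leftrightarrow z-z'\in\mathbb H$ is a total order on $\C$. Hence giving $\xi$ with this heart is the same as giving, for each block $[p,q]$, a subset $\{z_p\succ\cdots\succ z_q\}$ of $\mathbb H$. Moreover $(z,k)\mapsto\Log z-\pi\sqrt{-1}k$ is a bijection $\mathbb H\times\Z\to\C$. So for fixed $g$ and varying $\lambda$, these stability conditions are mapped bijectively onto $\Conf_n(\C)$. A braid $h$ replaces $(g,\lambda)$ by $(hg,\lambda)$ and preserves the $z_i$. Therefore $\Phi$ is well defined and surjective, and $B_n$ acts freely and transitively on each fibre.

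Next we show that $\Phi$ is a local homeomorphism. Fix $\xi=(Z,\PP)$. Take $T$ with $\DD_T^{\le0}=\PP(>-\frac12)$, and put $k=\kappa_j(T)$. Let $\xi'=(Z',\PP')$ have heart $\HH_{T'}$, with $\PP'$ at distance less than $\frac12$ from $\PP$. Then $\PP(>-\frac12)\supseteq\PP'(>0)\supseteq\PP(>\frac12)$, that is, $T\ge T'\ge T[1]$. By Lemma \ref{kappa}(2), $\kappa_j(T')$ is $k$ or $k+1$. So $w_j(\xi')+\pi\sqrt{-1}k$ has imaginary part in $(-\pi,\pi]$, and
\[w_j(\xi')=\Log\big((-1)^kZ'(E_j)\big)-\pi\sqrt{-1}\,k.\]
By Lemma \ref{kappa}(1), $(-1)^kZ(E_j)$ has phase in $(-\frac12,\frac12]$, so $\Log$ is a local homeomorphism near this point. Since the $Z'(E_j)$ are local coordinates on $\Stab\DD$, so are the $w_j$.

It follows that $\Phi$ is a Galois covering with group $B_n$. It is universal because the stability manifold of a silting-discrete algebra is contractible \cite{PSZ,AMY}.
\end{proof}

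\section{Connection with preprojective algebras of Dynkin type}

In this section $\Gamma$ is the preprojective algebra of a Dynkin graph with at least two vertices; for type $A_1$, Theorem \ref{main3} is trivial. Now $\DD=\DD^{\rm b}(\mod\Gamma)$, and $P_i$ and $S_i$ are the indecomposable projective and the simple $\Gamma$-modules. We write $\hom$ and $\ext^m$ for the dimensions of $\Hom_\Gamma$ and $\Ext_\Gamma^m$. Let $(-,-)$ be the positive definite form on $K_0(\DD)$ whose Gram matrix in the basis $[S_i]$ is the Cartan matrix of the graph.

For modules $M$ and $N$, we have
\begin{equation}\label{CB}
(M,N)=\hom(M,N)+\hom(N,M)-\ext^1(M,N),\qquad\ext^2(M,N)\le\hom(N,M).
\end{equation}
The equality is \cite[Lemma 1]{CB}. Its proof applies $\Hom_\Gamma(-,N)$ to the first three terms of a projective resolution of $M$, and identifies the last cokernel with $D\Hom_\Gamma(N,M)$. As $\Ext^2_\Gamma(M,N)$ embeds into this cokernel, the inequality follows.

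The algebra $\Gamma$ is selfinjective. Its Nakayama permutation $\nu$ is the nontrivial graph automorphism in the types $A_n$, $D_{2m+1}$ and $E_6$, and there are exact sequences
\begin{equation}\label{resolution}
0\to S_{\nu i}\to P_i\to\bigoplus_{j\text{ adjacent to }i}P_j\to P_i\to S_i\to0;
\end{equation}
see \cite[Section 4]{BBK}. If $N$ has no nonzero projective summand, then every map $P_i\to N$ kills $\soc P_i$. For such $N$, we obtain from \eqref{resolution}
\begin{equation}\label{periodic}
\begin{gathered}
\ext^2(S_i,N)=\hom(N,S_i),\\
\ext^3(S_i,N)=\hom(S_{\nu i},N),\qquad\ext^4(S_i,N)=\ext^1(S_{\nu i},N).
\end{gathered}
\end{equation}

\begin{lemma}\label{roots}
Let $Y\in\DD_\Gamma^{[-1,0]}$ satisfy $\End(Y)=K$ and $\Hom(Y,Y[-1])=0$. Then $(Y,Y)\le2$.
\end{lemma}

\begin{proof}
Put $M=H^0(Y)$ and $N=H^{-1}(Y)$. Then $\Hom_\Gamma(M,N)\cong\Hom(Y,Y[-1])=0$. The triangle $N[1]\to Y\to M\to N[2]$ gives an exact sequence
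\[0\to\Ext^1_\Gamma(M,N)\to\End(Y)\to\End_\Gamma(M)\oplus\End_\Gamma(N)\to\Ext^2_\Gamma(M,N).\]
By \eqref{CB}, we get
\begin{align*}
1&\ge\hom(M,M)+\hom(N,N)+\ext^1(M,N)-\hom(N,M)\\
&\ge\tfrac12(M,M)+\tfrac12(N,N)-(M,N)=\tfrac12(Y,Y).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{kronecker}
Let $\Gamma$ be of type $A_n$ $(n\ge4)$, $D_{2m+1}$ $(m\ge2)$ or $E_6$. Then there are infinitely many nonisomorphic $X\in\DD_\Gamma^{[-2,0]}$ with $\End(X)=K$ and $\Hom(X,X[l])=0$ for all $l<0$.
\end{proposition}

\begin{proof}
Choose a vertex $i$ at distance $1$ or $2$ from $\nu i$, and put $S=S_i$. Let $U$ be the uniserial module supported on the shortest path from $i$ to $\nu i$, with top $S_i$ and socle $S_{\nu i}$. It has dimension at most $3$. Every $P_j$ is sincere and there are at least four vertices, so $U$ is not projective. We have $(S_i,U)=(S_{\nu i},U)=1$, and hence $\ext^1(S_i,U)=\ext^1(S_{\nu i},U)=0$ by \eqref{CB}. With \eqref{periodic}, we get the following table.
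\[\begin{array}{c|ccccc}
l&0&1&2&3&4\\\hline
\ext^l(S,S)&1&0&1&&\\
\ext^l(S,U)&0&0&1&1&0
\end{array}\]
Take $0\ne\eta\in\Ext^2_\Gamma(S,U)$, and define $W\in\DD_\Gamma^{[-2,-1]}$ by a triangle
\[U[2]\to W\to S[1]\xrightarrow{\eta[1]}U[3].\]
Applying $\Hom(S,-)$ gives exact sequences
\[\Ext^l_\Gamma(S,S)\xrightarrow{\eta}\Ext^{l+2}_\Gamma(S,U)\to\Hom(S,W[l])\to\Ext^{l+1}_\Gamma(S,S)\xrightarrow{\eta}\Ext^{l+3}_\Gamma(S,U).\]
The map $\Hom_\Gamma(S,S)\to\Ext^2_\Gamma(S,U)$ is bijective. So the table shows
\[\Hom(S,W[l])=0\ \text{ for }l\le0,\qquad\dim_K\Hom(S,W[1])=2.\]
For degree reasons, $\Hom(W,S[l])=0$ for $l\le0$. Also, for $l\le0$ the space $\Hom(W,W[l])$ embeds into $\Hom(U[2],W[l])$, because $\Hom(S[1],W[l])=0$. The latter space is $\End_\Gamma(U)=K$ for $l=0$ and is zero for $l<0$. Thus $\End(W)=K$, and $W$ has no negative self-extensions.

After choosing a basis of $\Hom(S,W[1])$, a representation $V=(V_1\rightrightarrows V_2)$ of the Kronecker quiver defines a triangle
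\[V_2\otimes_KW\to X_V\to V_1\otimes_KS\to V_2\otimes_KW[1].\]
Then $X_V$ lies in $\DD_\Gamma^{[-2,0]}$ and has no negative self-extensions. Since $\Hom(W,S)=0=\Hom(W,S[-1])$, each endomorphism of $X_V$ extends uniquely to the triangle. This gives a map $\End(X_V)\to\End(V)$. It is surjective by the axioms of a triangulated category, and injective because $\Hom(S,W)=0$. For each $t\ge1$, take the preprojective representation $V$ of dimension vector $(t,t+1)$. Then $\End(X_V)=K$ and $H^0(X_V)\cong S^{t}$, so these objects are pairwise nonisomorphic.
\end{proof}

We now prove the main result of this section.

\begin{theorem}\label{preprojective}
\begin{enumerate}[\rm(1)]
\item $\silt^3\Gamma$ is finite for every Dynkin type.
\item $\silt^4\Gamma$ is infinite in the types $A_n$ $(n\ge4)$, $D_{2m+1}$ $(m\ge2)$ and $E_6$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $U\in\silt\Gamma$. The summands of $U$ give a basis of $K_0(\proj\Gamma)$ \cite[Theorem 2.27]{AI}, and $\LL(U)$ gives a basis of $K_0(\DD)$. The Euler pairing between these groups is unimodular, since all $\End_\Gamma(S_i)$ are equal to $K$. By Theorem \ref{KY}(2), it follows that $\End(L)=K$ for all $L\in\LL(U)$.

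Let $T\in\silt^2\Gamma$, $U\in\silt_T^2\Gamma$ and $L\in\LL(U)$. Then $L$ or $L[-1]$ lies in $\HH_T\subseteq\DD_\Gamma^{[-1,0]}$, so $(L,L)\le2$ by Lemma \ref{roots}. The form is positive definite, so only finitely many classes occur. By Lemma \ref{finite}, $\silt_T^2\Gamma$ is finite for every $T\in\silt^2\Gamma$, including $T=\Gamma$. For $V\in\silt^3\Gamma$, apply Lemma \ref{shrink}(1) to $\XX=\HH_V\subseteq\DD_\Gamma^{[-2,0]}$. It shows that $V\in\silt_T^2\Gamma$ for some $T\in\silt^2\Gamma$. Hence $\silt^3\Gamma$ is finite.

(2) Let $X$ be as in Proposition \ref{kronecker}, and suppose that $\silt^4\Gamma$ is finite. Then $\silt_T^2\Gamma$ is finite for each $T\in\silt^3\Gamma$. Applying Lemma \ref{shrink}(1) twice, we find $T\in\silt^3\Gamma$ with $X\in\HH_T$. By Lemma \ref{shrink}(2), $X\in\LL(U)$ for some $U\in\silt^4\Gamma$. This leaves only finitely many possibilities for $X$, a contradiction.
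\end{proof}

Over an algebraically closed field, the remaining types $A_1$, $A_2$, $A_3$, $D_{2m}$, $E_7$ and $E_8$ are silting-discrete; see \cite{AM,AK} and \cite[Example 2.9, Theorem 3.1]{Ka}. So we obtain the following, in which $4$ cannot be replaced by a smaller number.

\begin{corollary}
Let $K$ be algebraically closed. A preprojective algebra of Dynkin type is silting-discrete if and only if it has only finitely many basic $4$-term silting complexes.
\end{corollary}

\begin{thebibliography}{BHRR}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, {\it $\tau$-tilting theory}, Compos. Math., 150(2014), 415--452.

\bibitem[AK]{AK} T. Adachi and R. Kase, {\it Examples of tilting-discrete self-injective algebras which are not silting-discrete}, arXiv:2012.14119.

\bibitem[AMY]{AMY} T. Adachi, Y. Mizuno and D. Yang, {\it Discreteness of silting objects and t-structures in triangulated categories}, Proc. Lond. Math. Soc., 118(2019), 1--42.

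\bibitem[Ai]{Ai} T. Aihara, {\it Tilting-connected symmetric algebras}, Algebr. Represent. Theory, 16(2013), 873--894.

\bibitem[AH]{AH} T. Aihara and T. Honma, {\it When is the silting-discreteness inherited?}, Nagoya Math. J., 256(2024), 905--927.

\bibitem[AI]{AI} T. Aihara and O. Iyama, {\it Silting mutation in triangulated categories}, J. Lond. Math. Soc., 85(2012), 633--668.

\bibitem[AM]{AM} T. Aihara and Y. Mizuno, {\it Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory, 11(2017), 1287--1315.

\bibitem[BBK]{BBK} S. Brenner, M. C. R. Butler and A. D. King, {\it Periodic algebras which are almost Koszul}, Algebr. Represent. Theory, 5(2002), 331--367.

\bibitem[Br1]{Br1} T. Bridgeland, {\it Stability conditions on triangulated categories}, Ann. of Math., 166(2007), 317--345.

\bibitem[Br2]{Br2} T. Bridgeland, {\it Spaces of stability conditions}, Algebraic geometry, Seattle 2005, Proc. Sympos. Pure Math., 80, Part 1, Amer. Math. Soc., 2009, 1--21.

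\bibitem[BHRR]{BHRR} T. Br\"ustle, L. Hille, C. M. Ringel and G. R\"ohrle, {\it The $\Delta$-filtered modules without self-extensions for the Auslander algebra of $k[T]/\langle T^n\rangle$}, Algebr. Represent. Theory, 2(1999), 295--312.

\bibitem[CHS]{CHS} W. Chang, F. Haiden and S. Schroll, {\it Braid group actions on branched coverings and full exceptional sequences}, arXiv:2301.04398.

\bibitem[CB]{CB} W. Crawley-Boevey, {\it On the exceptional fibres of Kleinian singularities}, Amer. J. Math., 122(2000), 1027--1037.

\bibitem[G]{G} J. Geuenich, {\it Tilting modules for the Auslander algebra of $K[x]/(x^n)$}, arXiv:1803.10707.

\bibitem[HW]{HW} W. Hara and M. Wemyss, {\it Spherical objects in dimensions two and three}, arXiv:2205.11552.

\bibitem[HP]{HP} L. Hille and D. Ploog, {\it Exceptional sequences and spherical modules for the Auslander algebra of $k[x]/(x^t)$}, arXiv:1709.03618.

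\bibitem[IZ]{IZ} O. Iyama and X. Zhang, {\it Classifying $\tau$-tilting modules over the Auslander algebra of $K[x]/(x^n)$}, J. Math. Soc. Japan, 72(2020), 731--764.

\bibitem[Ka]{Ka} R. Kase, {\it The preprojective algebra of type $\mathsf A_3$ is silting-discrete}, arXiv:2612.10471.

\bibitem[KT]{KT} C. Kassel and V. Turaev, {\it Braid groups}, Graduate Texts in Mathematics, 247, Springer, 2008.

\bibitem[KV]{KV} B. Keller and D. Vossieck, {\it Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A, 40(1988), 239--253.

\bibitem[KY]{KY} S. Koenig and D. Yang, {\it Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math., 19(2014), 403--438.

\bibitem[M]{M} Y. Mizuno, {\it Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z., 277(2014), 665--690.

\bibitem[MY]{MY} Y. Mizuno and D. Yang, {\it Derived preprojective algebras and spherical twist functors}, arXiv:2407.02725.

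\bibitem[PSZ]{PSZ} D. Pauksztello, M. Saor\'in and A. Zvonareva, {\it Contractibility of the stability manifold for silting-discrete algebras}, Forum Math., 30(2018), 1255--1263.

\bibitem[Sa]{Sa} J. Sauter, {\it On the tilting complexes for the Auslander algebra of the truncated polynomial ring}, arXiv:1907.04949.

\bibitem[ST]{ST} P. Seidel and R. Thomas, {\it Braid group actions on derived categories of coherent sheaves}, Duke Math. J., 108(2001), 37--108.

\bibitem[Th]{Th} R. P. Thomas, {\it Stability conditions and the braid group}, Comm. Anal. Geom., 14(2006), 135--161.

\end{thebibliography}
\end{document}
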